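\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\p}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
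\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Av}{Av}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Holonomy in a fixed direction]{Holonomy of closed geodesics with a fixed direction, and a question of Selberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a compact irreducible congruence quotient of a product of even dimensional hyperbolic spaces. We count the regular closed geodesics whose direction is the one attached to a subfield of index $k$ in the field of definition, and show that their holonomy angles follow a Jacobi $\beta$-ensemble with $\beta=k+1$. For products of hyperbolic planes we show that in any other direction the lengths lie in two arithmetic progressions. We also answer Selberg's question on the spectrum of hybrid forms on such a quotient. The spectrum depends on the signs of the weights only through their product, and not at all if the number of planes is even. If this number is odd it can change, but only along finitely many arithmetic progressions. This disproves a conjecture of Kelmer.
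\end{abstract}
\maketitle

\section*{Introduction}
When closed geodesics are compared with primes, holonomy takes the place of the Frobenius class, and one expects a Chebotarev theorem. Parry and Pollicott \cite{PP} proved one for negatively curved manifolds with mixing frame flow, and Sarnak and Wakayama \cite{SW} for locally symmetric spaces of rank one. In both cases the limit law is Haar measure.

In higher rank the geodesic flow breaks up into a continuum of flows, one for each direction in the Weyl chamber, and each has its own closed orbits. Kelmer \cite{Kel} studied products of hyperbolic planes and the direction tangent to one factor. He found that the holonomy angles have density proportional to $\sin^2(\theta/2)$. He also related an exact symmetry of these angles to a question of Selberg, and conjectured a condition for it to hold. The counting theorems of Deitmar \cite{De} and of Dang and Li \cite{DL} let the direction range over a face of the chamber, so they single out a direction only when it is an edge.

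Here we treat all the remaining directions for products of planes, identify the family of laws to which Kelmer's belongs, and settle the symmetry question for congruence lattices. The laws are best seen in arbitrary even dimension. So let $g,n\geq1$, let $G=\SO_0(2g,1)^{n+1}$, and let $\cM=\Gamma\bs(\mathbb H^{2g})^{n+1}$ with $\Gamma\subset G$ an irreducible cocompact lattice. By arithmeticity \cite{Ma}, $\Gamma$ is an arithmetic subgroup of $\SO(Q)(K)$, where $K$ is totally real and $Q$ is an anisotropic quadratic form in $2g+1$ variables. The form has signature $(2g,1)$ at places $\nu_0,\ldots,\nu_n$ and is definite at the other real places. We call $\Gamma$ a \emph{congruence lattice} if it contains the image of a congruence subgroup of $\mathrm{Spin}(Q)(K)$. For $g=1$, Serre's congruence subgroup conjecture predicts that this always holds.

For a unit vector $\E\in[0,\infty)^{n+1}$, the \emph{energy shell} $\Sigma(\E)\subset T^1\cM$ consists of the vectors with speed $E_j$ in the $j$th factor. The geodesic flow on it has entropy $h_\E=(2g-1)\sum E_j$. A closed orbit determines a conjugacy class $\{\gamma\}$ in $\Gamma$, a length $l_\gamma$, and a holonomy class $H_\gamma$ in
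\[M_\E=\prod_{E_j>0}\SO(2g-1)\times\prod_{E_j=0}\SO(2g).\]
We call it \emph{regular} if every positive power of $\gamma$ has $2g+1$ distinct eigenvalues; for $g=1$ this is automatic. The geodesics in a regular class fill a compact flat, and we weight the class by $\vol(\gamma)=\vol(\Gamma_\gamma\bs G_\gamma)$, which for torsion free $\Gamma$ is the volume of that flat. For a class function $f$ on $M_\E$ put
\[\psi_\E(x;f)=\sum_{l_\gamma\leq x}\vol(\gamma)f(H_\gamma),\]
the sum being over the regular classes on $\Sigma(\E)$.

\subsection*{Counting and equidistribution}
Let $F\subseteq K$ be a subfield of index $k$. Let $w_0$ be a real place of $F$ whose $k$ extensions to $K$ are all among the $\nu_j$. The \emph{subfield direction} $\E(F,w_0)$ has $E_j=k^{-1/2}$ if $\nu_j\mid w_0$ and $E_j=0$ otherwise.

Let $\mathcal J_r^\beta$ be the probability measure on $[0,\pi]^r$ with density proportional to $\Delta_r^\beta$, where
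\[\Delta_r(\phi)=\prod_{i<i'}|\cos\phi_i-\cos\phi_{i'}|\prod_i\sin(\phi_i/2).\]
This is a Jacobi $\beta$-ensemble. We define a law $\mu_\E$ on the conjugacy classes of $M_\E$ as follows. Choose independent sets of angles $\phi^{w}$, one for each real place $w$ of $F$, with law $\mathcal J_{g-1}^{k+1}$ for $w=w_0$ and $\mathcal J_g^{k+1}$ otherwise. Give the $j$th factor the rotation angles $\phi^w$, where $w$ is the place below $\nu_j$. In each factor $\SO(2g)$ two conjugacy classes have these angles; choose between them by independent fair coins.

\begin{thm}\label{t:main}
Let $\Gamma$ be a congruence lattice and $\E=\E(F,w_0)$. If $\Sigma(\E)$ carries a regular closed geodesic, then there is $C_\E>0$ such that for every continuous class function $f$, as $x\to\infty$,
\[\psi_\E(x;f)=\big(C_\E\,\mu_\E(f)+o(1)\big)\exp\Big(\frac{k+1}{2k}\,h_\E x\Big).\]
Such a geodesic exists if $k=1$, and more generally if $Q$ has coefficients in $F$.
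\end{thm}

\begin{rem}
The measure $\mathcal J_r^2$ is the eigenvalue distribution of $\SO(2r+1)$, and $g=k=1$ gives Kelmer's law. For $k\geq2$ the closed orbits grow strictly more slowly than the entropy suggests, their holonomies in different factors are tied together, and the angles repel with exponent $k+1$. Every integer $\beta\geq2$ occurs. The value $\beta=1$ was found by G\"otze and Gusakova \cite{GG} for the conjugates of Salem numbers, each counted once.
\end{rem}

\begin{rem}
Proper powers contribute $O(x\,\psi_\E(x/2;1))$, so the theorem also holds for primitive classes. Unlike \cite{Kel}, we obtain no rate of convergence. For $g\geq2$ we say nothing about non-regular classes or about other directions.
\end{rem}

For products of planes the remaining directions carry very few lengths.

\begin{thm}\label{t:other}
Let $g=1$ and let $\Gamma$ be a congruence lattice. If $\E$ is not a subfield direction, then there are $l_1,l_2>0$ such that all closed geodesics on $\Sigma(\E)$ have length in $l_1\Z\cup l_2\Z$. Moreover, $\psi_\E(x;1)\ll_\epsilon e^{(h_\E/2+\epsilon)x}$.
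\end{thm}

\subsection*{Sign changes and Selberg's question}
For the rest of the introduction $g=1$, so that $G=\mathrm{PSL}(2,\R)^{n+1}$. Consider the shell $\Sigma_0=\Sigma(1,0,\ldots,0)$. Let $N(l,\theta)$ be the number of its primitive closed geodesics with length $l$ and holonomy angle $\theta\in(\R/2\pi\Z)^n$. The holonomy is \emph{invariant} under $\sigma\in\{\pm1\}^n$ if $N(l,\sigma\theta)=N(l,\theta)$ for all $l$ and $\theta$. We call $\sigma$ even or odd according to the value of $\sgn\sigma=\prod\sigma_j$.

\begin{thm}\label{t:parity}
For a congruence lattice the holonomy is invariant under every even $\sigma$. If $n$ is odd, it is invariant under every $\sigma$.
\end{thm}

For $m\in(\Z\setminus\{0\})^n$ let $V_m\subset L^2(\Gamma\bs G)$ be the space of hybrid forms. These are the functions of weight $(0,m_1,\ldots,m_n)$ on which the $j$th Casimir operator has the discrete series eigenvalue $|m_j|(1-|m_j|)$ for each $j\geq1$. Write the eigenvalues of the Laplacian of the first factor on $V_m$ as $\frac14+r_i(m)^2$, and let $d_m(r)$ be the multiplicity of $r$ in the list $\pm r_i(m)$. Selberg \cite{Se} asked whether this spectrum depends on the signs of the $m_j$; see \cite[Theorem 3]{Kel} and the discussion there.

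\begin{thm}\label{t:spectral}
Let $\Gamma$ be a congruence lattice.
\begin{enumerate}
\item If $\sigma$ is even or $n$ is odd, then $d_{\sigma m}=d_m$.
\item In every case, $d_m-d_{\sigma m}$ is a finite linear combination of indicator functions of arithmetic progressions in $\R$.
\item If $d_{\sigma m}=d_m$ for one weight $m$, then the holonomy is invariant under $\sigma$ and $d_{\sigma m}=d_m$ for all weights.
\end{enumerate}
\end{thm}

Thus the eigenvalues below $\frac14$ never depend on the signs, and only $O(T)$ of the $\asymp T^2$ eigenvalues with $|r|\leq T$ can do so.

Kelmer conjectured invariance under all $\sigma$ whenever the class number and the narrow class number of the trace field agree \cite[Conjecture 5]{Kel}. By Theorem \ref{t:parity}, for congruence lattices and odd $n$ no such condition is needed. For even $n$ no condition on the field is enough.

\begin{thm}\label{t:counter}
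Let $n$ be even. Every irreducible cocompact lattice has a torsion free subgroup of finite index, with trace field $K$, for which some pair $(l,\theta)$ satisfies $N(l,\theta)>0$ and $N(l,\sigma\theta)=0$ for all odd $\sigma$. If the lattice is a congruence lattice, so is the subgroup.
\end{thm}

For example, $K=\Q(\cos\frac{2\pi}7)$ has narrow class number one and gives counterexamples to the conjecture with $n=2$. For maximal orders we have an exact criterion.

\begin{thm}\label{t:max}
Let $\Gamma=\cR^1/\{\pm1\}$, where $\cR$ is a maximal order in a quaternion division algebra $\cA$ over $K$. Invariance under all sign changes fails if and only if both of the following hold: $\cA$ is unramified at all finite places, and $K$ has a quadratic extension, unramified at all finite places, in which $\nu_0$ is the only real place that splits.
\end{thm}

\begin{rem}
The mechanism behind Theorems \ref{t:parity}--\ref{t:max} is the endoscopy of Labesse and Langlands \cite{LL}, and the progressions in Theorem \ref{t:spectral} are what their multiplicity formula leads one to expect from dihedral forms. We work on the geometric side and do not use that formula. The exceptional case of Theorem \ref{t:max} is a relative of the selectivity of Chinburg and Friedman \cite{CF}.
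\end{rem}

\subsection*{Outline of paper}
Section \ref{s:back} describes closed geodesics through the invariants of their conjugacy classes. In section \ref{s:mass} we express the total volume of the classes with given invariants by local densities. This rests on the work of Kottwitz \cite{Ko} and of Borovoi and Rudnick \cite{BR}, with measures normalized as in \cite{Ge,FLN}. In section \ref{s:asymp} we average over the invariants that lie in $F$ and prove Theorems \ref{t:main} and \ref{t:other}. Theorems \ref{t:parity} and \ref{t:spectral} are proved in section \ref{s:sign}, and Theorems \ref{t:counter} and \ref{t:max} in section \ref{s:examples}.

\section{Background}\label{s:back}
In sections \ref{s:back}--\ref{s:sign}, $\Gamma$ is a congruence lattice. We write $\A$ and $\A_f$ for the adeles and the finite adeles of $K$, and $\mathrm N$ for the norm from $K$ to $\Q$.

\subsection{Closed geodesics and conjugacy classes}
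Let $B=\{j:E_j>0\}$. An element $\gamma\in\Gamma$ gives a closed geodesic of length $l$ on $\Sigma(\E)$ exactly when $\gamma_j$ has translation length $E_jl$ for $j\in B$ and has a fixed point for $j\notin B$.

Suppose that $\gamma$ is regular. For $j\in B$ the eigenvalues of $\gamma_j$ are $1$, $e^{\pm E_jl}$ and $g-1$ pairs $e^{\pm i\phi}$, and they determine its class in $\SO_0(2g,1)$. For $j\notin B$ they are $1$ and $g$ pairs $e^{\pm i\phi}$, and two classes, exchanged by a reflection, have these eigenvalues. The $\phi$ are the holonomy angles. The centralizer $G_\gamma$ is the product of $\R^{B}$, with Euclidean measure, and a torus, which is given volume one.

\subsection{Congruence lattices}
Let $\tilde\bG=\mathrm{GSpin}(Q)$, let $\nr$ be its norm character, and let $\bG=\mathrm{Spin}(Q)$ be the kernel of $\nr$. For $c\in K^\times$ let $\bG_c=\nr^{-1}(c)$. The preimage of $\Gamma$ in $\bG(K)$ is $\Gamma_1=\bG(K)\cap U$, for a compact open subgroup $U\subset\bG(\A_f)$. By strong approximation $\Gamma_1$ is dense in $U$.

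Choose representatives $\cN\subset K^\times$, with $1\in\cN$, for the finitely many spinor norms of elements of $\Gamma$. They are totally positive. Let $\Gamma_c$ be the preimage of $\Gamma$ in $\bG_c(K)$. Each $\gamma\in\Gamma$ has two lifts $\pm\alpha$ in exactly one $\Gamma_c$ with $c\in\cN$. For any $\alpha_c\in\Gamma_c$ we have
\[\Gamma_c=\bG_c(K)\cap U_c,\qquad U_c=\alpha_cU.\]
Since $\alpha_c$ normalizes $U$, the set $U_c$ is stable under conjugation by $U$.

Let $\vol_1(\alpha)$ be defined like $\vol(\gamma)$, with $\Gamma$ replaced by its subgroup $\Gamma_1/\{\pm1\}$ of index $|\cN|$. For a class function $\varphi$ on $G$ we then have
\begin{equation}\label{e:lift}
\sum_{\{\gamma\}}\vol(\gamma)\varphi(\gamma)=\frac1{2|\cN|}\sum_{c\in\cN}\sum_{\{\alpha\}\subset\Gamma_c}\vol_1(\alpha)\varphi(\alpha).
\end{equation}
Both sums run over regular classes of bounded length, and on the right conjugacy is under $\Gamma_1$.

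We fix a finite set $S$ of rational primes, and also write $S$ for the primes above them. We take it so large that outside $S$ the form $Q$ is unimodular and each $2c$ is a unit, and that $U_c=U_{c,S}\times\prod_{\p\notin S}\bG_c(\cO_\p)$. It will be enlarged finitely many times.

\subsection{Invariants}
Let $\alpha\in\bG_c$, and let $1,\epsilon_1^{\pm1},\ldots,\epsilon_g^{\pm1}$ be the eigenvalues of its image in $\SO(Q)$. Put $y_i=\epsilon_i+\epsilon_i^{-1}+2$ and let $e_1,\ldots,e_g$ be the elementary symmetric functions of the $y_i$. The trace $t$ of $\alpha$ in the spin representation satisfies $t^2=ce_g$. The map
\[\chi(\alpha)=(e_1,\ldots,e_{g-1},t)\]
from $\bG_c$ to affine space is defined over $K$. Over $K(\sqrt c)$ it is, up to a change of coordinates, Steinberg's quotient map \cite{St}. For $a=(e_1,\ldots,e_{g-1},t)$ set
\[P_a(y)=\prod_i(y-y_i),\qquad D(a)=\mathrm{disc}(P_a)P_a(4),\qquad Y_a=\chi^{-1}(a).\]
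Up to sign, $D$ is the Weyl discriminant. The eigenvalues are distinct exactly when $tD(a)\neq0$.

If $a\in K^g$ satisfies this condition, then $Y_a$ is a homogeneous space of $\bG$ whose stabilizer is a $K$-torus $T_a$. Its splitting field is $K_a=K(\epsilon_1,\ldots,\epsilon_g)$, and $\Gal(K_a/K)$ is a subgroup of the Weyl group $\cW$ of signed permutation matrices of size $g$. We write $\Fr_\p(a)$ for the Frobenius class in $\cW$.

\begin{lem}\label{l:F}
Let $\E=\E(F,w_0)$ and let $\alpha\in\Gamma_c$ be regular, with $a=\chi(\alpha)$. Then $\alpha$ gives a closed geodesic of length $l$ on $\Sigma(\E)$ if and only if the following hold: $P_a\in\cO_F[y]$, at $w_0$ one root of $P_a$ is $y^*=4\cosh^2(l/(2\sqrt k))$, and all the other roots at all real places of $F$ lie in $(0,4)$.
\end{lem}
\begin{proof}
The $\epsilon_i$ are units, since a power of $\alpha$ is integral. So we need only show that $P_a$ has coefficients in $F$ when $\alpha$ belongs to the shell. For an embedding $\nu$ of $K$ let $R_\nu$ be the set of roots of $\nu(P_a)$. Then $R_\nu\setminus[0,4]$ equals $\{y^*\}$ if $\nu\mid w_0$, and is empty otherwise.

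Let $y\in R_\nu$. By regularity no $\epsilon_i$ is a root of unity, so Kronecker's theorem gives $\tau\in\Gal(\bar\Q/\Q)$ with $\tau y\notin[0,4]$. Hence $\tau y=y^*$ and $\tau\nu\mid w_0$. If $\nu'$ agrees with $\nu$ on $F$, then $\tau\nu'\mid w_0$ as well, so $y^*\in R_{\tau\nu'}$ and $y\in R_{\nu'}$. Thus the separable monic polynomial $\nu(P_a)$ depends only on $\nu|_F$.
\end{proof}

\section{Mass formula}\label{s:mass}
\subsection{Local densities}
Fix $c\in\cN$ and a nonzero invariant top form $\Theta$ on $\bG$ over $K$, and carry it to $\bG_c$ by translation. The form $\Theta_a=\Theta/da$ defines a measure on each $Y_a(K_v)$. Put
\[\rho_S(a)=\vol\big(Y_a(K_S)\cap U_{c,S}\big),\qquad\rho_\p(a)=\frac{\vol Y_a(\cO_\p)}{\vol\bG(\cO_\p)}\quad(\p\notin S),\]
and $\rho_p=\prod_{\p\mid p}\rho_\p$. These are the densities of the images under $\chi$ of the invariant measures.

\begin{lem}\label{l:local}
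The functions $\rho_S$ and $\rho_p$ extend continuously to $K_S^g$ and to $(\cO_K\otimes\Z_p)^g$, and $\rho_S$ has compact support. Uniformly in $a$ we have $\rho_p(a)=1+O(1/p)$. If $a$ is integral at $\p\notin S$ and $\p\nmid D(a)$, then
\[\rho_\p(a)=\det\big(1-\Fr_\p(a)/\mathrm N\p\big)^{-1}.\]
\end{lem}
\begin{proof}
The map $\chi$ is flat. Each geometric fiber is a homogeneous bundle whose fiber is the unipotent variety of a centralizer \cite{St}, so it has rational singularities \cite{He}. We use two facts about flat morphisms of smooth varieties whose fibers have rational singularities. First, the image of a smooth compactly supported $p$-adic measure has continuous density \cite[Theorem 3.4]{AA}. This gives the first claim. Second, for such a morphism between geometrically irreducible varieties over $\Q$, of relative dimension $d$, the number of points of a fiber modulo $p^r$, divided by $p^{rd}$, differs from the same ratio for $r=1$ by $O(1/p)$, uniformly in $r$ and in the fiber \cite[Theorem A]{CGH}. We apply this to the restriction of scalars of $\chi$.

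It remains to count points over the residue field $\mathbb F_q$ of $\p$. A fiber of $\chi$ is a single conjugacy class outside a set of codimension at least two \cite{St}. A connected linear group of dimension $d$ has $q^d(1+O(1/q))$ points, and by Lang's theorem so does a homogeneous space of dimension $d$ under $\bG$. This gives the second claim. If $\p\nmid D(a)$, the fiber is smooth and has $|\bG(\mathbb F_q)|/|T_a(\mathbb F_q)|$ points. Hence $\rho_\p(a)=q^g/|T_a(\mathbb F_q)|$, which is the third claim.
\end{proof}

We enlarge $S$ so that $\rho_p\geq\frac12$ for $p\notin S$. Let $a\in K^g$ be integral outside $S$, with $tD(a)\neq0$. Suppose that $T_a$ is anisotropic, as it is when $Y_a(K)\neq\emptyset$ or $\Gal(K_a/K)=\cW$. Then the Artin $L$-function of $T_a$ is a product of $L$-functions of nontrivial quadratic characters, one for each irreducible factor of $P_a$. So the product
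\[\fS(a)=\rho_S(a)\prod_{p\notin S}\rho_p(a)\]
converges when taken in increasing order. The corresponding product of local measures is a measure $m_a$ on $Y_a(\A_f)$, and $m_a(Y_a(\A_f)\cap U_c)=\fS(a)$.

\subsection{Rational points in adelic classes}
Let $\fK_a$ be the dual of $H^1(K,X^*(T_a))$. It is the torsion subgroup of the Galois coinvariants of the coroot lattice $X_*(T_a)$, and its order is bounded in terms of $g$. We use three results.
\begin{itemize}
\item[(i)] Suppose that $\alpha\in Y_a(K)$. A point of $Y_a(K_v)$ defines a class in $H^1(K_v,T_a)$ relative to $\alpha$, and hence by local duality an element $\kappa_v$ of $\fK_a$. A $\bG(\A)$-orbit in $Y_a(\A)$ contains a rational point if and only if $\kappa=\prod_v\kappa_v$ is trivial on it \cite[\S3]{BR}.
\item[(ii)] Such an orbit contains exactly $|\ker^1(K,T_a)|$ orbits of $\bG(K)$ on $Y_a(K)$, where $\ker^1$ denotes the everywhere locally trivial classes in $H^1$. This follows from the Hasse principle for $\bG$. By Ono's theorem \cite{On}, this number times the Tamagawa number of $T_a$ is $|\fK_a|$.
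\item[(iii)] If $T_a$ is anisotropic at some place and $Y_a$ has points at all places, then $Y_a(K)\neq\emptyset$ \cite[\S7]{Bo}.
\end{itemize}

\begin{lem}\label{l:kappa}
Suppose that $\Gal(K_a/K)=\cW$ and $Y_a(K)\neq\emptyset$. If $g\geq3$ then $\fK_a=1$. If $g\leq2$ then $\fK_a=\{\pm1\}$, and conjugation by $x\in\tilde\bG(K_v)$ multiplies $\kappa_v$ by $\omega_v(\nr x)$, where $\omega$ is the character of a quadratic extension of $K$ contained in $K_a$.
\end{lem}
\begin{proof}
The coroot lattice consists of the vectors in $\Z^g$ with even sum. Let $\mathbf e_i$ be the standard basis. For $g\geq3$ the lattice is generated by the $\cW$-conjugates of
\[\mathbf e_1-\mathbf e_2=(\mathbf e_1+\mathbf e_3)-(\mathbf e_2+\mathbf e_3),\]
so its coinvariants vanish. For $g\leq2$ it has a basis on which $\cW$ acts by all signed permutations, so the coinvariants have order two.

Conjugation by $x$ changes the class in $H^1(K_v,T_a)$ by the image of $\nr x\in H^1(K_v,\mu_2)$, where $\mu_2$ is the center of $\bG$. The formula therefore holds with $\omega$ the image of the nontrivial class under $H^1(\cW,X^*(T_a))\to H^1(\cW,X^*(\mu_2))$. To see that $\omega\neq1$, take the cocycle $w\mapsto(w\lambda-\lambda)/2$, with $\lambda=\mathbf e_1/2$ for $g=1$ and $\lambda=\mathbf e_1$ for $g=2$. Its values are weights, and not all of them lie in the root lattice $\Z^g$.
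\end{proof}

\subsection{The formula}
Fix $B$, and let $a$ have distinct eigenvalues, of the shape described in section \ref{s:back} at the places $\nu_j$ and of modulus one at the other real places. As $t\neq0$, an element of $\SO(Q)$ with these eigenvalues has exactly one lift to $Y_a$. So $Y_a(K_\infty)$ consists of $2^{n+1-|B|}$ orbits of $\bG(K_\infty)$, one for each choice of classes in the factors $j\notin B$. For such an orbit $\cC$ let $W(a,\cC)$ be the sum of $\vol_1(\alpha)$ over the $\Gamma_1$-classes in $\Gamma_c\cap\cC$.

\begin{prop}\label{p:mass}
There is $C>0$, depending only on $\Gamma$, $c$ and $B$, such that whenever $Y_a(K)\neq\emptyset$,
\[W(a,\cC)=C\,|\mathrm ND(a)|^{1/2}\,|\fK_a|\;m_a\{y\in Y_a(\A_f)\cap U_c:\ \kappa(\cC,y)=1\}.\]
\end{prop}
\begin{proof}
Let $\alpha\in Y_a(K)\cap\cC$ have centralizer $T$ in $\bG$, and use the $K$-rational form $\Theta_T=\Theta/\Theta_a$ to define measures on $T$. By strong approximation $\Gamma_1\bs\bG(K)=U\bs\bG(\A_f)$. So the $\Gamma_1$-classes in $\Gamma_c$ that are $\bG(K)$-conjugate to $\alpha$ correspond to the double cosets $UxT(K)$ with $x\alpha x^{-1}\in U_c$. Integrating $1_{U_c}(x\alpha x^{-1})$ over $(\bG(\A_f)\times T(K_\infty))/T(K)$ in two ways gives
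\begin{multline*}
\vol(U)\sum_x\vol\big(T(K_\infty)/(T(K)\cap x^{-1}Ux)\big)\\
=\vol\big(T(\A)/T(K)\big)\,\vol\big(\bG(\A_f)\cdot\alpha\cap U_c\big).
\end{multline*}
The first factor on the right is the Tamagawa number of $T$ times a constant depending on $K$ and $g$. Now sum over the $\bG(K)$-orbits in $Y_a(K)\cap\cC$. By (i) and (ii), the right side adds up to a constant times $|\fK_a|\,m_a\{\cdots\}$.

It remains to compare the measures at infinity. Over $\mathbb C$ let $\Theta_T^0$ be the product of the forms $d\log\lambda$, with $\lambda$ running over a basis of $X^*(T)$. Up to constants of fixed modulus, Weyl's formulas read
\[\Theta=D\cdot(\Theta/\Theta_T^0)\wedge\Theta_T^0,\qquad da=D^{1/2}\,\Theta_T^0.\]
Hence $|\Theta_T^0|_v$ is a constant multiple of $|D(a)|_v^{1/2}|\Theta_T|_v$. The group $T(K_\infty)$ maps onto $G_\alpha$ with compact kernel, and its conjugacy class depends only on $B$. So the covolumes with respect to $\Theta^0_T$ are a fixed multiple of the numbers $\vol_1(x\alpha x^{-1})$.
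\end{proof}

Let $K'$ be the compositum of the finitely many quadratic extensions of $K$ that are unramified at the finite primes outside $S$. We call $a$ \emph{generic} if $tD(a)\neq0$ and $\Gal(K_aK'/K')=\cW$.

\begin{cor}\label{c:mass}
For generic $a$ we have $W(a,\cC)=C|\mathrm ND(a)|^{1/2}\fS(a)$ for every $\cC$. Whenever $Y_a(K)\neq\emptyset$ we have $W(a,\cC)\ll|\mathrm ND(a)|^{1/2}\fS(a)$. In both cases, if the coefficients of $P_a$ are integral and are $O(X)$ at all real places, with $X\geq3$, then $\fS(a)\ll(\log X)^{O(1)}$.
\end{cor}
\begin{proof}
Let $a$ be generic. The torus $T_a$ is anisotropic at any prime with Frobenius $-1$. So by (iii), if $Y_a(K)=\emptyset$ then $\fS(a)=0$ and both sides vanish. Otherwise we apply the proposition, which gives the claim at once for $g\geq3$. For $g\leq2$, genericity forces $\omega$ to ramify at some $\p\notin S$. Conjugation by an element of $\tilde\bG(\cO_\p)$ with non-square norm then preserves $U_c$ and $m_a$ and reverses $\kappa$. So $\kappa=1$ on exactly half of the mass.

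The second claim holds because $|\fK_a|$ is bounded. For the third, Lemma \ref{l:local} gives
\[\fS(a)\ll L(1,T_a)\prod_{p\mid\mathrm ND(a)}(1+O(1/p)).\]
Here $L(s,T_a)$ is a product of nontrivial Hecke $L$-functions of bounded degree and conductor $X^{O(1)}$, so the standard bound at $s=1$ applies.
\end{proof}

\section{Asymptotic estimates}\label{s:asymp}
\subsection{Preliminary estimates}
Let $\E=\E(F,w_0)$ and fix $c\in\cN$. By Kummer theory, the $t\in K^\times$ with $t^2/c\in F$ form finitely many cosets $t_1F^\times$. Fix one of them and write $t=t_1b$. Then $e_g=sb^2$, with $s=t_1^2/c\in F$ totally positive. In the coordinates $(e_1,\ldots,e_{g-1},b)$, the condition $P_a\in\cO_F[y]$ defines a lattice
\[\Lambda=\cO_F^{g-1}\times\mathfrak b\subset\prod_w\R^g,\]
where $\mathfrak b$ is a fractional ideal and $w$ runs over the real places of $F$. We enlarge $S$ so that, for all of these lattices, $t_1$ and $\mathfrak b$ are trivial outside $S$.

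For large $X$ let $\delta_X$ be the linear map that divides $e_1,\ldots,e_{g-1}$ by $X$ and $b$ by $X^{1/2}$ at $w_0$, and is the identity at the other places. Fix a large box $\mathcal B$. We write $\Av$ for the average over the points $a\in\Lambda$ with $\delta_Xa\in\mathcal B$.

Put $d=[F:\Q]$ and $\eta=1/(2d)$. By Dirichlet's theorem, for each $Y\geq1$ there is a unit of size $\asymp Y^{1-1/d}$ at $w_0$ and $\asymp Y^{-1/d}$ at the other places. Multiplying fixed bases of $\cO_F$ and $\mathfrak b$ by such units, with $Y=X$ and $Y=X^{1/2}$, we see that $\delta_X\Lambda$ has a basis of vectors of length $O(X^{-\eta})$. So the average is over $\asymp X^{g-1/2}$ points, and each fixed residue class of $\Lambda$ becomes equidistributed in $\mathcal B$. Moreover, for a function $\varphi$ on $\Lambda/M\Lambda$ with $M\leq X^{\eta/2}$,
\begin{equation}\label{e:periodic}
\Av\varphi=\frac1{|\Lambda/M\Lambda|}\sum_{a\in\Lambda/M\Lambda}\varphi(a)+O\big(X^{-\eta/2}\max|\varphi|\big).
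\end{equation}

If $\p\notin S$ is a prime of $K$ of degree one, then $\Lambda$ maps onto $(\cO_K/\p)^g$. The cover of affine space that splits $T_a$ has arithmetic and geometric Galois group $\cW$. By the Lang--Weil estimate, $\Fr_\p(a)$ is therefore equidistributed in $\cW$ up to $O(p^{-1/2})$ as $a$ runs over $\Lambda/p\Lambda$. For every $p\notin S$, the classes with $p\mid\mathrm N(tD(a))$ have proportion $O(1/p)$.

\begin{lem}\label{l:most}
There is $A_0\geq2$ such that, with $z=(\log X)^{A_0}$, the following holds outside a set of $a$ whose proportion is $O((\log X)^{-N})$ for every $N$: the point $a$ is generic, and $\prod_{p>z}\rho_p(a)=1+o(1)$ uniformly.
\end{lem}
\begin{proof}
A proper subgroup of $\cW$ misses some conjugacy class. So for non-generic $a$ there is a class that is not of the form $\Fr_\p(a)$ for any $\p\nmid tD(a)$ that splits completely in $K'$. For a given class, and for each large $p$ that splits completely in $K'$, this excludes a proportion $\gg1$ of $\Lambda/p\Lambda$. Apply (\ref{e:periodic}) with $M$ the product of these primes up to $\frac\eta4\log X$. The non-generic points have proportion $O(\exp(-c_1\log X/\log\log X))$ for some $c_1>0$.

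Next we use a theorem of Lemke Oliver and Smith \cite[Theorem 1.9]{LS}. Fix $K$, a degree bound and $0<\epsilon<1$. Then there are $A_1,c_2>0$ such that, for all but $O(\Delta^{2\epsilon})$ Galois extensions of $K$ within the degree bound and of discriminant at most $\Delta$, every faithful irreducible character $\xi$ of the Galois group satisfies
\[\Big|\sum_{\mathrm N\p\leq H}\xi(\Fr_\p)\Big|\leq H e^{-c_2\sqrt{\log H}}\qquad\text{for all }H\geq(\log\Delta)^{A_1},\]
where ramified primes are omitted.

Our fields $K_a$ have discriminant $X^{O(1)}$, and the trace on $\cW$ is a faithful irreducible character. A generic $a$ is determined, up to the sign of $t$, by the unit $\epsilon_1\in K_a$, which has logarithmic height $O(\log X)$. In bounded degree the height of a unit of infinite order is bounded below. So each field arises from at most $(\log X)^{O(1)}$ generic points. With $\epsilon$ small, the estimate therefore holds for all but $O(X^{1/4})$ generic $a$. For these, Lemma \ref{l:local} and partial summation give the claim. Indeed, only $O(\log X)$ primes divide $\mathrm ND(a)$, and those above $z$ change the logarithm of the product by $O(z^{-1}\log X)$.
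\end{proof}

\subsection{Main estimate}
\begin{prop}\label{p:mean}
There is $A\geq0$ such that for every continuous $\Psi$ on $\mathcal B$,
\[\lim_{X\to\infty}\Av\big(1_{\mathrm{generic}}(a)\,\fS(a)\,\Psi(\delta_Xa)\big)=\frac A{|\mathcal B|}\int_{\mathcal B}\Psi.\]
We have $A>0$ unless $\rho_S$ vanishes on $\Lambda$.
\end{prop}
\begin{proof}
We define bounded functions $r_p$ and $s_p$ on $\Lambda/p\Lambda$. If $p\mid\mathrm ND(a)$, put $r_p=0$ and $s_p=1$. Otherwise put $s_p=0$, and let $r_p$ be the sum of $\tr\Fr_\p(a)$ over the primes $\p\mid p$ of degree one. Their means are $O(p^{-1/2})$ and $O(1/p)$. By Lemma \ref{l:local}, for some constant $c_3$,
\begin{equation}\label{e:logrho}
\Big|\log\rho_p-\frac{r_p}p\Big|\leq c_3\Big(\frac{s_p}p+\frac1{p^2}\Big).
\end{equation}
In particular, the mean $\bar\rho_p$ of $\rho_p$ over $\Lambda\otimes\Z_p$ is $1+O(p^{-3/2})$. Let $\bar\rho_S$ be the mean of $\rho_S$ over the closure of $\Lambda$, and put $A=\bar\rho_S\prod\bar\rho_p$. The product converges, and it is positive unless $\rho_S$ vanishes on $\Lambda$.

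Fix a large $y$, and let
\[Z=\sum_{y<p\leq z}\log\rho_p,\qquad Z^\pm=\sum_{y<p\leq z}\frac{r_p\pm c_3s_p}p.\]
The maxima of the absolute values of the terms of $Z^\pm$ add up to $O(\log\log z)$. So for $\lambda\in\{1,2\}$, the function $e^{\lambda Z^\pm}$ differs by $o(1)$ from its Taylor polynomial of degree $J=\lceil\log z\rceil$. Expanded, this polynomial is a sum of periodic functions, with moduli at most $z^J=X^{o(1)}$, whose maxima add up to $(\log z)^{O(1)}$. By (\ref{e:periodic}), its average can be computed up to $o(1)$ as if the residues modulo different primes were independent. Hence
\[\Av e^{\lambda Z^\pm}=\prod_{y<p\leq z}\big(1+O(p^{-3/2})\big)+o(1)=1+O(y^{-1/2})+o(1).\]
By (\ref{e:logrho}) we have $Z^--O(1/y)\leq Z\leq Z^++O(1/y)$, and so
\[\Av(e^Z-1)^2=\Av e^{2Z}-2\Av e^Z+1\ll y^{-1/2}+o(1).\]

Let $\fS_y=\rho_S\prod_{p\leq y,\,p\notin S}\rho_p$, which is $O((\log y)^{O(1)})$. By Lemma \ref{l:most} we have $\fS=(1+o(1))\fS_ye^Z$ outside an exceptional set, and by the last bound of Corollary \ref{c:mass} that set contributes $o(1)$. Therefore
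\[\limsup_{X\to\infty}\Av|1_{\mathrm{generic}}\fS-\fS_y|\ll y^{-1/4}(\log y)^{O(1)}.\]
Finally, $\fS_y$ is continuous on $\Lambda\otimes\hat\Z$, so it is a uniform limit of periodic functions. The assertion thus holds for $\fS_y$, with $A$ replaced by a partial product. Now let $y\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
\begin{proof}
Put $X=4\cosh^2(x/(2\sqrt k))\sim e^{x/\sqrt k}$. Let $R_X$ be the region where $P_a$ has one root in $(4,X]$ at $w_0$ and all its other roots, at all places, are distinct and lie in $(0,4)$. If $\mathcal B$ is large enough, then $\delta_XR_X$ lies in its interior. By (\ref{e:lift}) and Lemma \ref{l:F}, $2|\cN|\psi_\E(x;f)$ is the sum, over the finitely many lattices $\Lambda$, of
\begin{equation}\label{e:sum}
\sum_{\substack{a\in\Lambda\cap R_X\\ a\ \mathrm{regular}}}\ \sum_\cC W(a,\cC)f(H_\cC),
\end{equation}
where $H_\cC$ is the holonomy of the real class $\cC$. A generic $a\in R_X$ is regular, because every ratio of two of its eigenvalues has a Galois conjugate of modulus different from one.

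Since $D(a)\in F$, we have
\[|\mathrm ND(a)|^{1/2}=\prod_w|D(a)|_w^{k/2}\ll X^{k(g-1/2)}.\]
By Corollary \ref{c:mass} and Lemma \ref{l:most}, the non-generic $a$ contribute $o(X^{(k+1)(g-1/2)})$ to (\ref{e:sum}). The generic ones contribute
\[CX^{k(g-1/2)}\sum_{a\ \mathrm{generic}}\fS(a)\Psi_X(\delta_Xa),\]
where
\[\Psi_X(\delta_Xa)=1_{R_X}(a)\,X^{-k(g-1/2)}\,|\mathrm ND(a)|^{1/2}\sum_\cC f(H_\cC).\]

We find the limit of $\Psi_X$. Write the roots in $(0,4)$ at $w$ as $4\cos^2(\phi^w_i/2)$, and the large root as $uX$ with $0<u\leq1$. In terms of the roots, the Lebesgue measure $de_1\cdots de_{g-1}\,db$ is proportional to
\[\prod_{i<i'}|y_i-y_{i'}|\prod_iy_i^{-1/2}\,dy_i.\]
At $w\neq w_0$ this is proportional to $\Delta_g(\phi^w)\,d\phi^w$, and $|D|_w^{1/2}$ is proportional to $\Delta_g(\phi^w)$. At $w_0$ we divide both quantities by $X^{g-1/2}$. Up to constants they then tend to
\[u^{g-3/2}\Delta_{g-1}(\phi^{w_0})\,du\,d\phi^{w_0}\qquad\text{and}\qquad u^{g-1/2}\Delta_{g-1}(\phi^{w_0}).\]
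For fixed $\delta_Xa$, the polynomial $P_a/X$ at $w_0$ converges to a polynomial of degree at most $g-1$. Hence the uniformly bounded functions $\Psi_X$ converge locally uniformly outside a closed null set, namely the set where in the limit $u\in\{0,1\}$, or some root is repeated or equals $0$ or $4$.

Proposition \ref{p:mean} asserts the weak convergence of positive measures, so it applies to $\Psi_X$. It shows that (\ref{e:sum}), divided by $X^{(k+1)(g-1/2)}$, tends to a fixed positive multiple of
\[A\int\sum_\cC f(H_\cC)\;\Delta_{g-1}(\phi^{w_0})^{k+1}\prod_{w\neq w_0}\Delta_g(\phi^w)^{k+1}\,d\phi,\]
that is, of $A\mu_\E(f)$. Since $h_\E=(2g-1)\sqrt k$, this is the asymptotic formula, with $C_\E\geq0$.

A regular closed geodesic gives a point $a$ in one of the lattices $\Lambda$ for which $Y_a(K_S)\cap U_{c,S}$ is nonempty. Then $\rho_S(a)>0$, and so $C_\E>0$. If $k=1$, then for $c=1$ the lattice is $\cO_K^g$, whose closure contains the support of $\rho_S$; so again $C_\E>0$. Finally, suppose that $Q$ has coefficients in $F$. The assumption $n\geq1$ was used only to know that $\Gamma$ is arithmetic. So the case $k=1$ applies over $F$, and gives a regular element of an arithmetic subgroup of $\SO(Q)(F)$ that translates at $w_0$ only. A power of it lies in $\Gamma$ and belongs to $\Sigma(\E)$.
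\end{proof}

\subsection{Proof of Theorem \ref{t:other}}
Transcendence was brought into the study of lengths in higher rank by Prasad and Rapinchuk \cite{PR}. We need only the six exponentials theorem \cite[Chapter II]{La}: if $x_1,x_2$ are linearly independent over $\Q$, and so are $l_1,l_2,l_3$, then some $e^{x_il_j}$ is transcendental.

\begin{proof}
Let $\gamma$ belong to $\Sigma(\E)$ and have length $l$, and let $y=t^2/c\in K$ be the root of its polynomial $P_a$. Then $\nu_j(y)=4\cosh^2(E_jl/2)$ for $j\in B$, while $y$ lies in $(0,4)$ at all other real places. If the nonzero $E_j$ were all equal, $\E$ would be a subfield direction for $F=\Q(y)$. So we may assume that $E_0$ and $E_1$ are positive and different.

View $K$ inside $\R$ by $\nu_0$, and extend each $\nu_j$ to an automorphism $\tau_j$ of $\bar\Q$, with $\tau_0$ the identity. The number $\epsilon=e^{E_0l}$ is a unit of relative norm one in $L=K(\epsilon)$, and $L/K$ is quadratic because $Q$ is anisotropic. For $j\in B$ we have $\tau_j\epsilon=e^{s_jE_jl}$, with $s_j=\pm1$ and $s_0=1$. In particular $e^{E_0l}$ and $e^{E_1l}$ are algebraic and have the same positive height. So $E_1/E_0$ is irrational.

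Call $(L,s)$ the type of $\gamma$. The field $L$ is complex above all real places other than the $\nu_j$ with $j\in B$. Hence $\epsilon\mapsto(\log|\tau_j\epsilon|)_{j\in B}$ maps its units of relative norm one onto a discrete subgroup of $\R^B$. It follows that the lengths of a given type lie in a cyclic group.

We claim that units of three different types are multiplicatively independent. Units from different fields $L$ lie in different eigenspaces of $\Gal(\bar\Q/K)$ acting on $\bar\Q^\times\otimes\Q$. Within one field, it suffices to note that up to three pairwise non-proportional sign vectors are linearly independent: $s''=\lambda s+\mu s'$ forces $|\lambda+\mu|=|\lambda-\mu|$, so $\lambda\mu=0$. Three types would therefore give three lengths that are linearly independent over $\Q$, contradicting the six exponentials theorem. This proves the first assertion.

There are thus $O(x)$ lengths up to $x$, and each determines $c$ and $\pm t$. Since $|\mathrm ND|^{1/2}\ll e^{h_\E l/2}$, the second assertion follows from Corollary \ref{c:mass}.
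\end{proof}

\section{Sign changes and the hybrid spectrum}\label{s:sign}
From now on $g=1$ and the shell is $\Sigma_0$. Then $\tilde\bG=\cA^\times$ for a quaternion division algebra $\cA$, the invariant $a$ is the reduced trace $t$, and $D(t)=4-t^2/c$.

\subsection{Proof of Theorem \ref{t:parity}}
Let $W(l,\theta)$ be the sum of $\vol(\gamma)$ over the classes of length $l$ and holonomy angle $\theta$. Their centralizers in $\Gamma$ are cyclic, so
\begin{equation}\label{e:prim}
W(l,\theta)=\sum_{q\geq1}\frac lq\sum_{q\theta'=\theta}N(l/q,\theta').
\end{equation}
The set of lengths is discrete. By induction on the length, $N$ is invariant under $\sigma$ if and only if $W$ is.

\begin{proof}
Let $\alpha\in\bG_c(K)$ be hyperbolic of length $l$ at $\nu_0$ and elliptic at $\nu_1,\ldots,\nu_n$, with angle $\theta_\alpha$ and trace $t$. Let $\omega$ be the quadratic character of $L=K(\alpha)$. Every point of $Y_t(K_v)$ has the form $x\alpha x^{-1}$ with $x\in\cA_v^\times$, and by Lemma \ref{l:kappa}
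\[\kappa_v(x\alpha x^{-1})=\omega_v(\nr x).\]
This is trivial at $\nu_0$, where $L$ splits, and at the ramified real places, where norms are positive. At $\nu_j$ with $j\geq1$ it equals $-1$ exactly when conjugation by $x$ reverses the sense of rotation.

The length determines $c$ and $\pm t$, and the two signs of $t$ contribute equally to (\ref{e:lift}). So Proposition \ref{p:mass} gives, for $\tau\in\{\pm1\}^n$ and a constant $C_c>0$,
\begin{equation}\label{e:two}
W(l,\tau\theta_\alpha)=C_c\,|\mathrm ND(t)|^{1/2}\big(\fS(t)+\sgn(\tau)J(\alpha)\big),
\end{equation}
where, with $\kappa_f=\prod_\p\kappa_\p$,
\[J(\alpha)=\int_{Y_t(\A_f)\cap U_c}\kappa_f\,dm_t.\]
The right side of (\ref{e:two}) depends on $\tau$ only through $\sgn\tau$, which proves invariance under even $\sigma$. The map $\gamma\mapsto\gamma^{-1}$ gives invariance under $(-1,\ldots,-1)$, and this sign change is odd when $n$ is odd.
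\end{proof}

\subsection{The asymmetric term}
Fix a quadratic field $L=K(\xi)\subset\cA$ with $\tr\xi=0$, and a prime $\p$ of norm $q$. For $z=u+b\xi\in L_\p$ with $b\neq0$, let $Y_z$ be the conjugacy class of $z$ in $\cA_\p$. Give it the measure that it has as a fiber of $(\tr,\nr)$, and define $\kappa_\p$ on it with base point $z$. For $\varphi$ locally constant with compact support on $\cA_\p$, put
\[\Phi_\varphi(z)=\omega_\p(b)\int_{Y_z}\varphi\,\kappa_\p.\]
The next lemma is the transfer and the fundamental lemma of \cite[\S2]{LL}. We include the short proof.

\begin{lem}\label{l:transfer}
The function $\Phi_\varphi$ extends to a locally constant function with compact support on $L_\p$. If $\cA$ and $L$ are unramified at $\p$ and $\varphi$ is the indicator of a maximal order, then $\Phi_\varphi$ is a nonzero multiple of the indicator of the integers of $L_\p$.
\end{lem}
\begin{proof}
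The support is bounded, and $\Phi_\varphi$ is locally constant where $b\neq0$, because $Y_z=u+bY_\xi$. After a translation by a scalar, it is enough for the first claim to consider $z$ near $0$. If $\cA_\p$ is a division algebra, then $\varphi$ is constant on $Y_z$ for small $z$, and the integral of $\kappa_\p$ vanishes.

Let $\cA_\p=\Mat(2,K_\p)$. For $\beta\in Y_z$, the binary form $v\mapsto\det(\beta v,v)$ is a multiple of the norm form of $L_\p$. It scales with $b$, and conjugating $\beta$ by $x$ multiplies its values by $\det x$. One of its values is the upper right entry $y$ of $\beta$. Hence $\omega_\p(b)\kappa_\p(\beta)=\pm\omega_\p(y)$, with a fixed sign. Up to a nonzero constant, therefore,
\[\Phi_\varphi(z)=\iint\varphi\begin{pmatrix}x&y\\-\nr(x-z)/y&\tr z-x\end{pmatrix}\omega_\p(y)\,\frac{dx\,dy}{|y|}.\]

Let $\varphi_0$ be the indicator of $\Mat(2,\cO_\p)$. For $\varphi_0$ the integral vanishes unless $z$ is integral, and then it equals
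\[\int_{\cO_\p}\vol\{x\in\cO_\p:|\nr(x-z)|\leq|y|\}\;\omega_\p(y)\frac{dy}{|y|}.\]
This is zero if $\omega_\p$ is ramified. Otherwise let $\cO_\p[z]$ have conductor $\p^f$, and let $|y|=q^{-j}$. The volume is $q^{-\lceil j/2\rceil}$ for $j\leq2f$. For $j>2f$ it is $0$ if $\p$ is inert and $2q^{f-j}$ if $\p$ splits. Summing over $j$ gives $1-1/q$ in the inert case and $1+1/q$ in the split case, whatever $f$ is. This proves the second claim, and the first claim for $\varphi_0$.

For general $\varphi$, subtract $\varphi(0)\varphi_0$. Only matrices of small trace matter, so we may then assume that the support contains no scalar matrix. By a partition of unity and conjugation by $\mathrm{SL}(2,K_\p)$, we may further assume that $y\neq0$ on the support. The double integral is then plainly constant for small $z$.
\end{proof}

\subsection{Proof of Theorem \ref{t:spectral}}
We use Selberg's hybrid trace formula, as proved in \cite[Theorem 7]{Kel}. For even $h$ with $\hat h\in C_c^\infty(\R)$ it has the form
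\begin{equation}\label{e:trace}
\sum_ih(r_i(m))=I_m(h)+\int_\R\hat h\,\psi_m+\sum_{l,\theta}\frac{W(l,\theta)\hat h(l)}{2\sinh(l/2)}H_m(\theta).
\end{equation}
Here $I_m(h)$ comes from the identity and the trivial representation, and depends only on the $|m_j|$. The function $\psi_m\in L^1(\R)$ comes from the elliptic classes. Finally,
\[H_m(\theta)=\prod_{j=1}^n\frac{e^{im_j\theta_j}}{1-e^{i\sgn(m_j)\theta_j}},\qquad H_{\sigma m}(\theta)=H_m(\sigma\theta).\]

\begin{proof}
Subtract (\ref{e:trace}) for $\sigma m$ from (\ref{e:trace}) for $m$. We obtain
\begin{equation}\label{e:diff}
\frac12\sum_r\big(d_m(r)-d_{\sigma m}(r)\big)h(r)=\Xi(h)+\int_\R h(r)\phi(r)\,dr,
\end{equation}
where $\phi$ is bounded and $\Xi(h)$ is the difference of the two sums over $l$ and $\theta$.

Suppose that, up to a multiple of $\int h$, we have $\Xi(h)=\frac12\sum_{r\in\R}e(r)h(r)$, where $e$ is an even finite linear combination of indicators of arithmetic progressions. We claim that then $d_m-d_{\sigma m}=e$. Read (\ref{e:diff}) as an identity of even distributions applied to $\hat h$. The finitely many non-real $r$ contribute growing exponentials, while all the other terms are tempered. So $d_m=d_{\sigma m}$ off the real line. What remains is an identity of tempered measures in $r$, and the claim follows by comparing atoms.

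If the holonomy is invariant under $\sigma$, then $\Xi=0$, and so $d_m=d_{\sigma m}$ for all $m$. With Theorem \ref{t:parity} this proves (1). For the other parts we may thus assume that $\sigma$ is odd and that all $m_j>0$. A direct computation gives
\[\sum_\tau\sgn(\tau)H_m(\tau\theta)=\prod_{j=1}^n\frac{i\cos((m_j-\frac12)\theta_j)}{\sin(\theta_j/2)}.\]
Let $\alpha$ be as in (\ref{e:two}), with $\theta=\theta_\alpha$. The term $\fS(t)$ cancels from $\Xi$, and the length $l$ contributes
\begin{equation}\label{e:term}
C_c\,\frac{\hat h(l)}{\sinh(l/2)}\,|\mathrm ND(t)|^{1/2}J(\alpha)\prod_{j=1}^n\frac{i\cos((m_j-\frac12)\theta_j)}{\sin(\theta_j/2)}.
\end{equation}

Suppose that $d_m=d_{\sigma m}$ for one $m$. Then, by (\ref{e:trace}), $\Xi(h)$ is the integral of $\hat h$ against an $L^1$ function, so every term (\ref{e:term}) vanishes. The cosines are nonzero, since $e^{i\theta_j}$ is a Galois conjugate of $e^{\pm l}$ and hence not a root of unity. So $J(\alpha)=0$ for all $\alpha$, and the holonomy is invariant. This proves (3).

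We turn to (2). If $L=K(\alpha)$ ramifies at a prime outside $S$, then $J(\alpha)=0$, as in the proof of Corollary \ref{c:mass}. So only finitely many fields $L$ contribute. Fix $c$ and one embedded copy $L=K(\xi)\subset\cA$ of such a field. The lengths belonging to $(c,L)$ are those of the elements $z=u+b\xi\in L\setminus K$ of norm $c$, and each length comes from the four elements $\pm z,\pm\bar z$.

Write $J(z)=\Phi(z)\prod_\p\omega_\p(b)$. The indicator of $U_{c,S}$ is the restriction of a finite sum of products of local test functions. So by Lemma \ref{l:transfer}, $\Phi$ extends to a locally constant function with compact support on the elements of norm $c$ in $L\otimes\A_f$.

Choose an embedding of $L$ above each real place of $K$. At $\nu_0$ the image of $z/\sqrt c$ is $\pm e^{\ell(z)/2}$, with $|\ell(z)|=l$. At $v\neq\nu_0$ it is a number $\zeta_v$ of modulus one, and we can choose the embeddings so that $\zeta_{\nu_j}^2=e^{i\theta_j}$. Then
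\[|\mathrm ND(t)|^{1/2}=2\sinh(l/2)\prod_{v\neq\nu_0}2|\Im\zeta_v|.\]
By reciprocity,
\[\prod_\p\omega_\p(b)=\prod_{v\neq\nu_0}\sgn v(b)=\pm\prod_{v\neq\nu_0}\sgn\Im\zeta_v,\]
with a sign that does not depend on $z$. All the denominators in (\ref{e:term}) therefore cancel, and the contribution of $(c,L)$ to $\Xi(h)$ is a constant multiple of
\begin{equation}\label{e:torus}
\sum_{z\in L\setminus K,\ \nr z=c}\hat h(\ell(z))\,\Phi(z)\prod_{j=1}^n\Re\big(\zeta_{\nu_j}^{2m_j-1}\big)\prod_{v\notin\{\nu_0,\ldots,\nu_n\}}\Im\zeta_v.
\end{equation}
Including the at most two terms with $z\in K$ changes this by a multiple of $\hat h(0)$, that is, of $\int h$.

The function $\Phi$ is invariant under a compact open subgroup of the finite ideles of $L$ of relative norm one, and its support is a finite union of cosets of that subgroup. The units of $L$ of relative norm one form a group of rank one. Hence there is such a unit $\varepsilon$, of infinite order, for which the $z\in L$ with $\Phi(z)\neq0$ form finitely many orbits $z_0\varepsilon^\Z$, with $\Phi$ constant on each. So (\ref{e:torus}) is a finite linear combination of sums
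\[\sum_{N\in\Z}\hat h(\ell_0+N\ell_1)e^{iN\vartheta},\qquad\ell_0=\ell(z_0),\quad\ell_1\neq0,\quad\vartheta\in\R.\]
By Poisson summation, such a sum is a constant multiple of $\sum h(r)e^{-ir\ell_0}$, taken over $r\in(\vartheta+2\pi\Z)/\ell_1$. The image of $U_c$ in the adjoint group lies in a compact subgroup, so $z_0/\bar z_0$ is a unit, and $\ell_0/\ell_1$ is rational. The weights $e^{-ir\ell_0}$ are thus periodic along the progression. After symmetrizing in $r$, we see that $\Xi$ has the form assumed at the start of the proof. This proves (2).
\end{proof}

\section{Lattices with asymmetric holonomy}\label{s:examples}
\subsection{Proof of Theorem \ref{t:counter}}
\begin{proof}
Let $\cR\subset\cA$ be a maximal order, with principal congruence subgroups $\cR^1(\mathfrak n)$. After intersecting $\Gamma$ with the image of a suitable one, we may assume that $\Gamma$ is torsion free and lies in $\cR^1/\{\pm1\}$. Its subgroups of finite index then have trace field $K$. By Theorem \ref{t:main} with $k=1$, the group $\cR^1$ has an element that belongs to $\Sigma_0$. Let $u$ be a power of it whose image lies in $\Gamma$. Put $t=\tr u$ and $L=K(u)$, and define the $\kappa_v$ with base point $u$.

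If $\cA$ is unramified at $\p\nmid2(t^2-4)$, then all elements of $\cR_\p^1$ of trace $t$ are conjugate under $\cR_\p^\times$, so $\kappa_\p=1$ on them. At each of the finitely many other primes, $\kappa_\p$ is locally constant. Hence there is an ideal $\mathfrak n\nmid2t$ such that $\kappa_f(\alpha)=1$ for all $\alpha\in\cR^1$ with $\tr\alpha=t$ and $\alpha\equiv u\pmod{\mathfrak n}$. Since $\kappa(\alpha)=1$, the angle of such an $\alpha$ is $\tau\theta_u$ with $\tau$ even.

Let $M$ be the order of $u$ modulo $\mathfrak n$. By Schinzel's theorem on primitive divisors \cite{Sc}, every sufficiently large integer is the order of $u$ modulo some prime of $L$. Choose a prime $\mathfrak L$ for which this order is divisible by $2M$, and let $\mathfrak l=\mathfrak L\cap K$. Let $\Gamma'$ be the intersection of $\Gamma$ with the image of $\langle u\rangle\cR^1(\mathfrak n\mathfrak l)$.

An element of $\Gamma'$ on $\Sigma_0$ with the same length as $u$ has a lift $\alpha$ of trace $t$, and $\alpha\equiv\pm u^N\pmod{\mathfrak n\mathfrak l}$ for some $N$. Comparing traces modulo the prime $\mathfrak L$ gives $\pm u^N\equiv u^e\pmod{\mathfrak L}$ with $e=\pm1$. Then $2M\mid2(N-e)$, so $\alpha\equiv\pm u^e\pmod{\mathfrak n}$. The sign is positive because $\mathfrak n\nmid2t$. Thus $\alpha^e\equiv u\pmod{\mathfrak n}$, and the angle of $\alpha^e$ is an even sign change of $\theta_u$. As $n$ is even, the same is true of $\alpha$.

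Let $(l,\theta)$ be the length and angle of the primitive element of $\Gamma'$ of which $u$ is a positive power. If $N(l,\sigma\theta)>0$, then the same power of a corresponding element has the length of $u$ and the angle $\sigma\theta_u$. So $\sigma$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{t:max}}
\begin{proof}
Here $\cN=\{1\}$ and $U=\prod\cR_\p^1$, so $J(\alpha)$ is a product of local integrals. By (\ref{e:prim}) and (\ref{e:two}), invariance fails if and only if $J(\alpha)\neq0$ for some $\alpha$. In the field $L=K(\alpha)$, the only real place that splits is $\nu_0$. If a prime $\p$ ramifies in $\cA$ or in $L$, then the normalizer of $\cR_\p$ contains an $x$ with $\omega_\p(\nr x)=-1$, and so $J(\alpha)=0$. The two conditions are therefore necessary.

Conversely, suppose that they hold, with the extension $L$. It is complex at every ramified place of $\cA$, so it embeds in $\cA$. Let $\alpha\in L$ be a unit of relative norm one and of infinite order. By Lemma \ref{l:transfer} every local factor of $J(\alpha)$ is nonzero, and by Lemma \ref{l:local} almost all of them are Euler factors of $L(1,\omega)\neq0$. So $J(\alpha)\neq0$.
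\end{proof}

\begin{rem}
Let $\lambda=1.17628\ldots$ be Lehmer's number, the largest real root of
\[x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1.\]
Let $t=\lambda+\lambda^{-1}$ and $K=\Q(t)$, with $\nu_0$ the given embedding. The polynomial takes the values $\mp1$ at $\pm1$, so $t^2-4$ is a unit and $\Q(\lambda)/K$ is unramified at all finite places. Let $\cA$ be ramified at exactly two real places other than $\nu_0$. Then $n=2$, and Theorem \ref{t:max} applies. In fact $\kappa_f$ is constant on the integral points of $Y_t$. So exactly two of the four sign patterns occur among the closed geodesics of length $2\log\lambda$.
\end{rem}

\end{document}
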